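\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\title[Lower bounds for $c_1c_2$]{Lower bounds for $c_1c_2$ of terminal threefolds with nef anti-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
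\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We improve the Miyaoka type inequality of Iwai, Jiang and Liu for terminal projective $3$-folds $X$ with $-K_X$ nef. They bounded the non-zero values of $c_1(X)\cdot c_2(X)$ from below by $\frac1{252}$, and by $\frac25$ when $-K_X$ is not big. We raise the first bound to $\frac1{13}$, and we prove that the second one is sharp. The first result uses the Riemann--Roch formula for the endomorphisms of the tangent sheaf. The second one comes from an icosahedral quotient of a double cover of $\mathbb P^1\times\mathbb P^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Ou \cite[Corollary 1.5]{Ou}, the number $c_1(X)\cdot c_2(X)$ is non-negative for every terminal projective $3$-fold $X$ with $-K_X$ nef. We are concerned with the quantitative form, in dimension $3$, of a question of H.~Liu (see \cite[Question 1.1]{IJL}).

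\begin{ques}\label{ques}
What is the smallest positive value $\epsilon_3$ taken by $c_1(X)\cdot c_2(X)$ on terminal projective $3$-folds with nef anti-canonical divisors?
\end{ques}

Iwai, Jiang and Liu \cite[Theorem 1.2]{IJL} proved that a positive value is at least $\frac1{252}$. They obtained the bound $\frac25$ when $-K_X$ is not big, and the sharp bound $\frac45$ when $X$ is not rationally connected. So $\frac1{252}\le\epsilon_3\le\frac45$. They left open whether the first two bounds are sharp \cite[Remark 1.5]{IJL}. Our main theorem decides this for both.

\begin{thm}\label{thm.main}
\begin{enumerate}
\item Every terminal projective $3$-fold $X$ with $-K_X$ nef and $c_1(X)\cdot c_2(X)\neq0$ satisfies
\[
c_1(X)\cdot c_2(X)\geq\frac1{13}.
\]
\item There is a terminal projective $3$-fold $X$ with $-K_X$ nef but not big such that $c_1(X)\cdot c_2(X)=\frac25$. Hence $\frac25$ is the optimal bound when $-K_X$ is not big.
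\end{enumerate}
In particular, $\frac1{13}\le\epsilon_3\le\frac25$.
\end{thm}

The new case of (1) is that of \emph{weak Fano} $3$-folds, for which $-K_X$ is nef and big. Work on these since \cite{IJL} has concentrated on Kawamata--Miyaoka type inequalities. Liu and Liu \cite{LL1,LL2} proved $c_1^3<3c_1c_2$ for $\mathbb Q$-factorial terminal Fano $3$-folds of Picard number one. Recently H.~Liu \cite{Liu} proved a general inequality which gives $c_1^3\le4c_1c_2$ for all terminal weak Fano $3$-folds. As in Kawamata's work \cite{Ka92}, such an inequality can be combined with Reid's Riemann--Roch formula. We find that this leaves three candidates with $c_1c_2<\frac1{13}$ (Proposition~\ref{prop.three}), for which
\[
(c_1c_2,\ c_1^3)=\left(\tfrac7{198},\tfrac{23}{198}\right),\quad\left(\tfrac5{72},\tfrac{19}{72}\right),\quad\left(\tfrac{29}{546},\tfrac{61}{546}\right).
\]
The first two would have an unstable tangent sheaf, and they are ruled out by its Harder--Narasimhan filtration. The third has ratio $c_1^3/c_1c_2=\frac{61}{29}$, smaller than that of $\mathbb P^3$, so no Kawamata--Miyaoka type inequality can exclude it. Most of our work goes into this case. We show by Riemann--Roch that there is a non-split extension of $\cT_X$ by $\cT_X\otimes\omega_X$ over the smooth locus of the anti-canonical model. We then show, from Bogomolov's inequality and the arithmetic of the class group, that every such extension splits.

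The idea of comparing $\chi(\cE,\cE)$ with a vanishing forced by a small discriminant is taken from C.~Li's work on smooth Fano $3$-folds \cite{Li} (see also \cite{BMSZ}).

The example with $c_1c_2=\frac45$ in \cite[\S6]{IJL} is the quotient of the product of $\mathbb P^1$ and a K3 surface by the icosahedral group $\mathfrak A_5$. For Theorem~\ref{thm.main}(2) we let the same group act on a rationally connected $3$-fold. The new point is to allow isolated Gorenstein canonical points on the quotient, because a terminalization of such points does not change $c_1c_2$.

\begin{rem}
We do not determine $\epsilon_3$, and we do not claim that $\frac1{13}$ is attained. What remains is to decide which values below $\frac25$, if any, occur for terminal weak Fano $3$-folds. We know no such example. Our method stops at the basket $\{2\times(1,2),3\times(1,3),(5,13)\}$ with $c_1c_2=c_1^3=\frac1{13}$.
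\end{rem}

All varieties are defined over $\mathbb C$, and our terminology is that of \cite{KM}.

\section{Reid's formula and intersection numbers}\label{sec.reid}

In Sections \ref{sec.reid}--\ref{sec.last}, $X$ is a $\mathbb Q$-factorial terminal weak Fano $3$-fold, and
\[
L=-K_X,\qquad V=L^3,\qquad c=c_1(X)\cdot c_2(X).
\]
We write $\phi\colon X\to Z$ for the morphism to the anti-canonical model. Thus $Z$ is a canonical Fano $3$-fold and $K_X=\phi^*K_Z$.

Let $B_X=\{(b_i,r_i)\}$ be Reid's basket of $X$, where $(b,r)$ stands for a point of type $\frac1r(1,-1,b)$ with $0<b\le\frac r2$ and $\gcd(b,r)=1$. Let $\cR_X$ be the collection of the $r_i$, with multiplicities written as exponents. Their least common multiple $r_X$ is the Cartier index of $K_X$. For a Weil divisor $D$, Reid's formula \cite[Theorem 10.2]{Reid} reads
\begin{equation}\label{eq.RR}
\chi(\cO_X(D))=1+\tfrac1{12}D(D+L)(2D+L)+\tfrac1{12}c_2(X)\cdot D+\sum_ic_i(D),
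\end{equation}
where the terms $c_i(D)$ depend only on the local classes of $D$ and vanish if $D$ is Cartier. Together with the Kawamata--Viehweg vanishing theorem it gives (see \cite[10.3]{Reid})
\begin{equation}\label{eq.cV}
c=24-\sum_i\Bigl(r_i-\frac1{r_i}\Bigr),\qquad V=2h^0(X,L)-6+\sum_i\frac{b_i(r_i-b_i)}{r_i}.
\end{equation}
Let $e$ be the number of even $r_i$. Adding the two equalities, we get
\begin{equation}\label{eq.cong}
V+c\equiv e+\sum_iw(b_i,r_i)\pmod{2\mathbb Z},\qquad w(b,r):=\frac{(b-1)(r-b-1)}r.
\end{equation}

We need two local facts. Near any point, every Weil divisor on $X$ is linearly equivalent to a multiple of $L$ \cite[Corollary 5.2]{Ka88}. If the $r_i$ are distinct and different from $4$, then the non-Gorenstein points of $X$ are exactly the cyclic quotient points listed in $B_X$ \cite[6.1 and 6.4]{Reid}.

For a Weil divisor $D$ put
\[
k(D)=r_XL^2\cdot D,\qquad n(D)=r_XL\cdot D^2,\qquad q(D)=k(D)^2-k(L)n(D).
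\]

\begin{lem}\label{lem.lattice}
The numbers $k(D)$ and $n(D)$ are integers, and $q(D)\geq0$. If $D$ is Cartier, then $r_X\mid k(D)$ and $2r_X\mid n(D)$. If $r_X$ is even and $D-jL$ is Cartier for some $j\in\mathbb Z$, then $2r_X\mid q(D)$.
\end{lem}

\begin{proof}
A Cartier divisor is linearly equivalent to a difference of two smooth surfaces which avoid the finite set $\Sing X$. So its product with two Weil divisors is an integer. This gives the integrality of $k(D)$ and $n(D)$, and $r_X\mid k(D)$ for Cartier $D$. For Cartier $D$, \eqref{eq.RR} also gives $\chi(\cO_X(D))+\chi(\cO_X(-D))=2+\frac12L\cdot D^2$, so $L\cdot D^2$ is even. The inequality $q(D)\ge0$ is the Hodge index theorem. The last assertion follows from $q(D)=q(D-jL)$.
\end{proof}

\section{Slopes of the tangent sheaf}

For a torsion-free sheaf $\cE\neq0$ on $X$ we set
\[
\deg\cE=\frac{L^2\cdot c_1(\cE)}V,\qquad\mu(\cE)=\frac{\deg\cE}{\rank\cE},
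\]
and stability always refers to $\mu$. The classes $c_1$ and $\ch_2$ are defined on the smooth locus and extended by taking closures. Note that $2L\cdot\ch_2(\cT_X)=V-2c$.

Suppose that $\cE$ has a filtration with torsion-free semistable factors $\cG_i$. Bogomolov's inequality for nef polarizations (\cite{Langer}; see \cite[Theorem 3.1]{LL1} for varieties smooth in codimension $2$) and the Hodge index theorem give
\begin{equation}\label{eq.BG}
2L\cdot\ch_2(\cE)\le\sum_i\frac{L\cdot c_1(\cG_i)^2}{\rank\cG_i}\le V\sum_i\rank\cG_i\cdot\mu(\cG_i)^2.
\end{equation}
The second inequality holds term by term.

Let $x_1\ge x_2\ge x_3$ be the slopes of the Harder--Narasimhan factors of $\cT_X$, each repeated according to the rank, so that $x_1+x_2+x_3=1$. We need the following refinement of H.~Liu's inequality $V\le4c$ \cite{Liu}. In Picard number one, the two bounds on the slopes are in \cite[\S3.2]{LL1}, and our proof of the first one follows \cite[Proposition 3.6]{LL1}. For the second one we use the graph of a foliation, as in \cite{BM}.

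\begin{prop}\label{prop.slopes}
We have $x_3>0$ and $x_1\le\frac12$. Consequently $x_2\ge\frac14$ and
\begin{equation}\label{eq.x3}
\frac cV\ge\frac14+x_3\Bigl(\frac12-x_3\Bigr)>\frac14.
\end{equation}
\end{prop}

\begin{proof}
Let $\cG$ be the last factor. Since $-K_X$ is nef, every torsion-free quotient of $\cT_X$ has pseudo-effective first Chern class \cite[Theorem 1.4]{Ou}. As $X$ is a Mori dream space \cite[Corollary 1.3.2]{BCHM}, $c_1(\cG)$ is $\mathbb Q$-linearly equivalent to an effective divisor. So $x_3\geq0$, and if $x_3=0$ then this divisor is $\phi$-exceptional. In that case $\det\cG^*$ induces a subsheaf of $\Omega_Z^{[\rank\cG]}$ of rank one whose divisor class is torsion. The associated quasi-\'etale cover of $Z$ is a klt Fano variety with a non-zero reflexive form of positive degree. This is impossible, because it is rationally connected (\cite{Zhang} and \cite[Theorem 5.1]{GKKP}). Hence $x_3>0$.

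Assume that $x_1>\frac12$. Then the maximal destabilizing subsheaf $\cF\subset\cT_X$ has rank one. It is a foliation of positive degree, so the closures of its general leaves are rational curves \cite[Theorem 1.1]{CP}. Let $p\colon M\to B$ be the normalized family of leaves, which is equidimensional, and let $\pi\colon M\to X$ be the birational evaluation map. Let $d$ be the degree of $\pi^*L$ on a general fiber of $p$. Since $K_M-\pi^*K_X$ is effective, $d\ge2$.

Let $N$ be the normalization of the component of $M\times_BM$ which dominates $B$. It has two projections $\pi_1,\pi_2\colon N\to X$. The nef divisors $L_i=\pi_i^*L$ satisfy $L_1^3\cdot L_2=L_1\cdot L_2^3=dV$. By the Khovanskii--Teissier inequality,
\begin{equation}\label{eq.KT}
L_1^2\cdot L_2^2\ge dV.
\end{equation}
Outside a subset of codimension $2$ in $M$, the map $p$ has the local analytic form $(z_1,z_2,z_3)\mapsto(z_1^m,z_2)$. Over this locus, the diagonal lifts to a divisor in the smooth locus of $N$, with normal bundle the tangent sheaf of the leaves.

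Let $H$ be very ample on $X$, and let $\Gamma$ be the intersection of two general members of $|H|$. Then $\pi_1^{-1}(\Gamma)$ is a normal surface fibered over $\Gamma$. The diagonal gives a section $\sigma$ in its smooth locus with $\sigma^2=c_1(\cF)\cdot H^2$ and $L_2\cdot\sigma=L\cdot H^2$. On this surface $L_2-d\sigma$ has degree zero on the fibers, so $(L_2-d\sigma)^2\le0$. This means that
\[
(\pi_1^*H)^2\cdot L_2^2\le\bigl(2dL-d^2c_1(\cF)\bigr)\cdot H^2.
\]
By homogeneity and continuity we may replace $H$ by $L$. Then \eqref{eq.KT} gives $d\le2d-d^2x_1$. So $x_1\le\frac1d\le\frac12$, a contradiction.

It follows that $x_2\ge\frac12(1-x_1)\ge\frac14$. By \eqref{eq.BG}, $1-2c/V\le\sum x_i^2$, that is, $c/V\ge x_1x_2+x_3(1-x_3)$. Finally, $(\frac12-x_1)(\frac12-x_2)\ge0$ gives $x_1x_2\ge\frac14-\frac12x_3$. This proves \eqref{eq.x3}, as $0<x_3\le\frac13$.
\end{proof}

\section{Baskets with small $c_1c_2$}

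\begin{prop}\label{prop.three}
If $c<\frac1{13}$, then one of the following holds:
\begin{enumerate}
\item $\cR_X=\{2^3,3,8,9\}$, $c=\frac5{72}$ and $V=\frac{19}{72}$;
\item $\cR_X=\{2,3,9,11\}$, $c=\frac7{198}$ and $V=\frac{23}{198}$;
\item $\cR_X=\{2,3,7,13\}$, $c=\frac{29}{546}$ and $V=\frac{61}{546}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq.x3} we have $0<c<V+c<5c$. We first list all $\cR_X$ with $0<c<\frac1{13}$.

Suppose that $\cR_X$ contains $a$ copies of $2$ and $s$ other indices. Let $\sigma$ be the sum of these $s$ indices and $\tau$ the sum of their reciprocals. Put $j=3a+2\sigma-48$. Then $c=\tau-\frac j2$ by \eqref{eq.cV}. Hence $j\ge0$, $s\geq 1$, and
\[
\frac j2<\tau<\frac j2+\frac1{13},\qquad\frac{s^2}\sigma\le\tau\le\frac s3\le\frac\sigma9,\qquad\sigma\le24+\frac j2,\qquad2\sigma\equiv j\pmod3.
\]
In particular $j\le5$. By convexity we also have $\tau\le\frac{s-1}3+\frac1{\sigma-3s+3}$. These conditions leave the following values.
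\[
\begin{array}{c|c|c|c|c|c|c|c|c}
j&0&1&1&2&2&3&4&5\\\hline
s&1&2&3&4&5&6&7&8\\\hline
\sigma&15,18,21,24&8&17,20,23&16,19,22,25&25&24&26&25
\end{array}
\]
In each case we take the partitions of $\sigma$ into $s$ parts of size at least $3$ with $\frac j2<\tau<\frac j2+\frac1{13}$. The eight columns yield $4,1,16,4,7,2,2,0$ partitions respectively. The resulting $36$ collections $\cR_X$ appear in this order in Table~\ref{tab}, read column by column.

\begin{table}[ht]
\caption{$\cR_X$ for $0<c<\frac1{13}$}\label{tab}
\renewcommand{\arraystretch}{1.15}
$\begin{array}{lll|lll}
\hline
\cR_X&c&m&\cR_X&c&m\\\hline
\{2^6,15\}&1/15&4/5&\{2,3,10^2\}&1/30&1/5\\
\{2^4,18\}&1/18&1/3&\{2,4^2,15\}&1/15&1\\
\{2^2,21\}&1/21&2/7&\{2,4,5,14\}&3/140&3/7\\
\{24\}&1/24&1&\{2^6,3,4^2,5\}&1/30&2/5\\
\{2^{11},3,5\}&1/30&1&\{2^6,3^2,5^2\}&1/15&2/5\\
\{2^5,4,5,8\}&3/40&2/5&\{2^4,3^2,4,9\}&1/36&1/3\\
\{2^5,4,6,7\}&5/84&1&\{3^3,16\}&1/16&1/2\\
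\{2^5,5^2,7\}&3/70&9/35&\{4,5^3,6\}&1/60&2/5\\
\{2^5,5,6^2\}&1/30&1&\{4^2,5,6^2\}&1/30&2/5\\
\{2^3,3,7,10\}&8/105&4/7&\{4^2,5^2,7\}&3/70&2/5\\
\{2^3,3,8,9\}^*&5/72&1/3&\{4^3,6,7\}&5/84&4/7\\
\{2^3,4,5,11\}&9/220&12/55&\{4^3,5,8\}&3/40&2/5\\
\{2^3,4,6,10\}&1/60&6/5&\{3,5^2,6^2\}&1/15&2/5\\
\{2^3,4,7,9\}&1/252&4/21&\{3,5^3,7\}&8/105&2/5\\
\{2,3,6,14\}&1/14&3/7&\{2,3,4^4,5\}&1/30&1\\
\{2,3,7,13\}^*&29/546&15/91&\{2,3^2,4^2,5^2\}&1/15&1\\
\{2,3,8,12\}&1/24&1&\{3^5,4,7\}&5/84&1\\
\{2,3,9,11\}^*&7/198&5/33&\{3^5,5,6\}&1/30&1\\
\hline
\end{array}$
\end{table}

Next we apply \eqref{eq.cong}. We have $w(1,r)=0$, and $w(b,r)\in2\mathbb Z$ for $r=2,3,4,6,12$. For the other indices in the table, the non-zero values of $w(b,r)$ modulo $2\mathbb Z$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
r&w&r&w&r&w\\\hline
5&\frac25&10&\frac65&15&\frac45\\
7&\frac47,\frac67&11&\frac8{11},\frac{14}{11},\frac{18}{11},\frac{20}{11}&16&\frac12,1,\frac32\\
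8,24&1&13&\frac2{13},\frac4{13},\frac{10}{13},\frac{18}{13},\frac{24}{13}&21&\frac27,\frac67\\
9,18&\frac23,\frac43&14&\frac27,\frac{10}7&&
\end{array}
\]
The entry $m$ in Table~\ref{tab} is the smallest number greater than $c$ which is congruent to the right-hand side of \eqref{eq.cong} for some choice of the $b_i$. Thus $m\le V+c<5c$. Only the three starred entries satisfy $m<5c$. For these, the next admissible numbers after $m$ are $\frac23$, $\frac{31}{91}$ and $\frac3{11}$, each of which exceeds $5c$. Hence $V=m-c$.
\end{proof}

\begin{prop}\label{prop.unstable}
Cases {\rm(1)} and {\rm(2)} of Proposition~\ref{prop.three} do not occur.
\end{prop}

\begin{proof}
The function $f(x)=x(\frac12-x)$ is concave, and $f(\frac13)=\frac1{18}$. Let $D$ be the first Chern class of the last Harder--Narasimhan factor of $\cT_X$. If $x_3<\frac14$, this factor has rank one by Proposition~\ref{prop.slopes}, and then $k(D)=k(L)x_3>0$.

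In case (1), \eqref{eq.x3} gives $f(x_3)\le\frac1{76}$. Both $f(\frac1{19})=\frac{17}{722}$ and $f(\frac13)$ are larger than this, so $x_3<\frac1{19}$. As $k(L)=19$, we get $0<k(D)<1$, contrary to Lemma~\ref{lem.lattice}.

In case (2), \eqref{eq.x3} gives $f(x_3)\le\frac5{92}$. Both $f(\frac4{23})=\frac{30}{529}$ and $f(\frac13)$ are larger than this, so $x_3<\frac4{23}$. As $k(L)=23$, we get $k(D)\in\{1,2,3\}$. By the Chinese remainder theorem there is an integer $j$ such that $3D-jL$ is Cartier at the points of index $2$, $9$ and $11$. Then $3\mid j$, so $3D-jL$ is also Cartier at the point of index $3$. Lemma~\ref{lem.lattice} gives $396\mid9q(D)$, and hence $n(D)\equiv k(D)^2\pmod{22}$. Since $23n(D)\le k(D)^2$, it follows that $n(D)\le k(D)^2-22\le-13$. Multiplying \eqref{eq.BG} by $198$, we obtain
\[
9=198(V-2c)\le23(x_1^2+x_2^2)+n(D)\le\tfrac{23}2-13,
\]
which is absurd.
\end{proof}

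\section{The case $\cR_X=\{2,3,7,13\}$}\label{sec.last}

Throughout this section we assume that $X$ is as in Proposition~\ref{prop.three}(3). Thus
\[
r_X=546,\qquad k(L)=61,\qquad 2r_XL\cdot\ch_2(\cT_X)=3,
\]
and $X$ has exactly four non-Gorenstein points, all of them cyclic quotient points.

\begin{lem}\label{lem.arith}
Let $D$ be a Weil divisor, and write $k=k(D)$ and $n=n(D)$.
\begin{enumerate}
\item If $0<k<61$, then either $(k,n)=(54,12)$ or $n\le-35$.
\item If $k=0$, then $D$ is Cartier and $n$ is a non-positive multiple of $1092$.
\end{enumerate}
\end{lem}

\begin{proof}
The indices are pairwise coprime, so $D-jL$ is Cartier for some $j$. By Lemma~\ref{lem.lattice}, $k\equiv61j\pmod{546}$ and $k^2-61n=1092t$ for an integer $t\ge0$. This implies (2).

For (1), note that $k^2\equiv-6t\pmod{61}$, so $t\ne0$. Modulo $61$, the numbers $-1$, $3$ and $5$ are squares and $2$ is not. Hence $t\notin\{1,3,4,5\}$. If $t=2$, then $(k,n)$ is $(7,-35)$ or $(54,12)$. If $t\ge6$, then $61n\le60^2-6\cdot1092$, so $n<-35$.
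\end{proof}

\begin{lem}\label{lem.sub}
Every subsheaf of $\cT_X$ of rank $1$ or $2$ has degree at most $0$. In particular, $\cT_X$ is stable.
\end{lem}

\begin{proof}
Assume the contrary. We claim that $\cT_X$ has a filtration with at least two factors $\cG_i$, all torsion-free, semistable and of positive degree. If $\cT_X$ is not semistable, its Harder--Narasimhan filtration has this property by Proposition~\ref{prop.slopes}. If $\cT_X$ is semistable, take a proper saturated subsheaf of positive degree, and let $\cG_1$ be its maximal destabilizing subsheaf. Continue with the Harder--Narasimhan filtration of $\cT_X/\cG_1$, whose slopes are at least $\frac13$. This proves the claim.

The positive integers $k(c_1(\cG_i))$ add up to $61$, so at most one of them is $54$. By \eqref{eq.BG} and Lemma~\ref{lem.arith},
\[
3\le\sum_i\frac{n(c_1(\cG_i))}{\rank\cG_i}\le12-\frac{35}2,
\]
a contradiction.
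\end{proof}

\begin{lem}\label{lem.div}
Let $D$ be a prime divisor with $L^2\cdot D<V$. Then $D$ is Cartier and $\phi(D)$ is a point.
\end{lem}

\begin{proof}
We use an elementary modification, as in the proof of Bogomolov's restriction theorem. On the smooth locus of $X$, take the kernel of the natural map $\cT_X\to\cO_D(D)$, and extend it to a subsheaf $\cT'\subset\cT_X$. The cokernel of this map is supported in codimension at least $2$. Hence
\[
c_1(\cT')=L-D,\qquad\ch_2(\cT')=\ch_2(\cT_X)-\tfrac12D^2+\gamma
\]
for an effective $1$-cycle $\gamma$. As $\deg\cT'>0$, the sheaf $\cT'$ is stable by Lemma~\ref{lem.sub}. Write $k=k(D)$ and $n=n(D)$, so that $0\le k<61$. Then \eqref{eq.BG} gives $3-n\le\frac13(61-2k+n)$, that is,
\[
n\ge\frac k2-13.
\]
This rules out both alternatives in Lemma~\ref{lem.arith}(1). So $k=0$, and Lemma~\ref{lem.arith}(2) shows that $D$ is Cartier and $n=0$. Thus $D$ is $\phi$-exceptional. If $\phi(D)$ were a curve, restriction to a general pluri-anticanonical surface would give $L\cdot D^2<0$. So $\phi(D)$ is a point.
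\end{proof}

It follows that $\phi$ is an isomorphism over the complement of a finite set, and that $Z$ has isolated singularities. Let $\Sigma\subset\Sing Z$ be the set of images of the $\phi$-exceptional divisors. The next proof uses Reid's formula in the manner of Kawakita \cite{Kk}.

\begin{lem}\label{lem.gor}
The divisor $K_Z$ is Cartier at every point of $\Sigma$.
\end{lem}

\begin{proof}
Suppose that $K_Z$ is not Cartier at $z=\phi(E)$, where $E$ is an exceptional prime divisor. Choose an affine neighborhood $Z^\circ$ of $z$ containing no other singular point. Let $D$ be the fixed part of the linear system $|L|$ on $\phi^{-1}(Z^\circ)$. It is supported on $\phi^{-1}(z)$, so it is Cartier by Lemma~\ref{lem.div}.

We have $D\ge E$. Otherwise some section of $\cO_{Z^\circ}(-K_Z)$ would pull back to a section which does not vanish along $E$. Its $r_X$-th power would then generate the line bundle $\cO_Z(-r_XK_Z)$ at $z$, and so the section itself would trivialize $\cO_Z(-K_Z)$ near $z$.

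The class of $-D$ is movable over $Z$, so a $(-D)$-minimal model program over $Z$ \cite{BCHM} consists of flops. Flops preserve the analytic types of terminal $3$-fold singularities \cite[Theorem 6.15]{KM}, so they preserve the assumptions of this section. They also preserve the definition of $D$. We may therefore assume that $-D$ is $\phi$-nef.

By the relative Kawamata--Viehweg vanishing theorem,
\[
\chi(\cO_X(mL))-\chi(\cO_X(mL-D))=\operatorname{length}\frac{\phi_*\cO_X(mL)}{\phi_*\cO_X(mL-D)}.
\]
The right-hand side is positive for $m=0$ and zero for $m=1$. But $D$ is Cartier and $L^2\cdot D=L\cdot D^2=0$, so the left-hand side is independent of $m$ by \eqref{eq.RR}. This is a contradiction.
\end{proof}

Let $U$ be the smooth locus of $Z$, which we also regard as an open subset of $X$.

\begin{prop}\label{prop.van}
We have $h^0(U,\End\cT_U)=1$ and $H^1(U,\End\cT_U\otimes\omega_U)=0$.
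\end{prop}

\begin{proof}
For $m$ sufficiently divisible, a general member of $|mL|$ is contained in $U$. So the degree, the Harder--Narasimhan slopes and $L\cdot\ch_2$ of a torsion-free sheaf on $X$ depend only on its restriction to $U$. By extending sheaves from $U$ to $X$, we may apply \eqref{eq.BG} and Lemma~\ref{lem.sub} on $U$.

Since $H^0(U,\cO_U)=\mathbb C$, an endomorphism of $\cT_U$ has constant eigenvalues. If it is not a scalar, subtracting an eigenvalue gives an endomorphism of rank $1$ or $2$. The degrees of its kernel and image add up to $1$, contrary to Lemma~\ref{lem.sub}. This proves the first assertion.

For the second one, we must show that every extension
\[
0\to\cT_U(-L)\to\cE\to\cT_U\to0
\]
splits. We have
\[
\deg\cE=-1,\qquad\frac{2L\cdot\ch_2(\cE)}V=\frac{2(V-2c)+V}V=\frac{67}{61}.
\]
The outer terms are stable of slopes $-\frac23$ and $\frac13$. So the Harder--Narasimhan slopes $y_1,\dots,y_6$ of $\cE$, repeated according to the ranks, are at least $-\frac23$. If all of them were non-positive, \eqref{eq.BG} would give
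\[
\frac{67}{61}\le\sum y_i^2\le-\frac23\sum y_i=\frac23.
\]
Hence $\cE$ has a saturated subsheaf $\cG$ of positive degree.

Let $\cG'$ and $\cG''$ be the kernel and the image of $\cG\to\cT_U$. By Lemma~\ref{lem.sub}, $\deg\cG''\le1$, and every non-zero subsheaf of $\cT_U(-L)$ has degree at most $-1$. Therefore $\cG'=0$, and the same lemma shows that $\cG$ has rank $3$. The determinant of $\cG\to\cT_U$ vanishes along a divisor whose closure $D\subset X$ satisfies $L^2\cdot D=(1-\deg\cG)V<V$. No component of $D$ is $\phi$-exceptional, so $D=0$ by Lemma~\ref{lem.div}. Thus $\cG\to\cT_U$ is an isomorphism in codimension one. Both sheaves are reflexive, so it is an isomorphism, and the extension splits.
\end{proof}

\begin{thm}\label{thm.last}
Case {\rm(3)} of Proposition~\ref{prop.three} does not occur.
\end{thm}

\begin{proof}
Factor $\phi$ as $X\to W\to Z$, where $W$ is obtained by gluing $\phi^{-1}(Z\setminus\Sigma)$ and the open set $U\cup\Sigma\subset Z$ along $U$. Then $W$ is a complete variety with canonical singularities, so it is Cohen--Macaulay. The complement of $U$ in $W$ has codimension at least $2$. Let $\iota\colon U\to W$ be the inclusion, and consider the reflexive sheaves
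\[
\cF_m=\iota_*(\End\cT_U\otimes\omega_U^{\otimes m}),\qquad m=0,1.
\]
We estimate $\chi(\cF_0)-\chi(\cF_1)$ in two ways.

\smallskip
\emph{Step 1: an upper bound.} By Proposition~\ref{prop.van} and Serre duality,
\[
h^0(\cF_0)=1,\qquad h^3(\cF_1)=\dim\Hom(\cF_1,\omega_W)=1.
\]
Both $H^1(W,\cF_1)$ and $H^2(W,\cF_0)^*=\Ext^1(\cF_0,\omega_W)$ inject into $H^1(U,\End\cT_U\otimes\omega_U)=0$. For the first group this is the Leray spectral sequence. For the second one, a retraction of an extension onto $\omega_U$ extends over $W$, because $\omega_W=\iota_*\omega_U$. Therefore
\begin{equation}\label{eq.upper}
\chi(\cF_0)-\chi(\cF_1)\le h^0(\cF_0)+h^2(\cF_0)+h^1(\cF_1)+h^3(\cF_1)=2.
\end{equation}

\smallskip
\emph{Step 2: Riemann--Roch.} Let $Y\to X$ be a projective morphism which resolves the Gorenstein singular points and is an isomorphism elsewhere. Then $Y$ is an orbifold with four isolated cyclic quotient points. We still write $L$ for the pull-back of $L$. Let $\cG_m$ be the sheaf of sections of the orbifold vector bundle $\End\cT_Y\otimes\cO_Y(-mL)$.

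By Lemma~\ref{lem.gor}, the morphism $\psi\colon Y\to W$ is an isomorphism outside finitely many points of $W$, at each of which $K_W$ is Cartier. So the kernel and cokernel of $\psi_*\cG_m\to\cF_m$, and the sheaves $R^i\psi_*\cG_m$ for $i>0$, have finite lengths which do not depend on $m$. Hence $\chi(\cF_0)-\chi(\cF_1)=\chi(\cG_0)-\chi(\cG_1)$.

At a point of type $\frac1r(1,-1,b)$, the element $\zeta$ of the local group has eigenvalues $\zeta,\zeta^{-1},\zeta^b$ on $\cT_Y$ and acts by $\zeta^b$ on $L$. By Kawasaki's Riemann--Roch formula \cite{Ks}, $\chi(\cG_0)-\chi(\cG_1)$ equals
\[
\int_Y\ch(\End\cT_Y)(1-e^{-L})\td(Y)+\sum_{(b,r)\in B_X}\frac1r\sum_{\substack{\zeta^r=1\\\zeta\ne1}}\frac{|\zeta+\zeta^{-1}+\zeta^b|^2\,(1-\zeta^{-b})}{|1-\zeta|^2\,(1-\zeta^{-b})}.
\]
Every term of the integrand contains the factor $L$, so the integral can be computed with the Chern classes of $X$. Up to degree $2$ we have $\ch(\End\cT_X)=9+2L^2-6c_2(X)$, and $(1-e^{-L})\td(X)=L+\frac1{12}L\cdot c_2(X)$. So the integral is $2V-\frac{21}4c$.

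For the local terms we use
\[
|\zeta+\zeta^{-1}+\zeta^b|^2=3+2\operatorname{Re}(\zeta^2+\zeta^{b-1}+\zeta^{b+1})
\]
and the standard identity
\[
\frac1r\sum_{\zeta^r=1,\ \zeta\ne1}\frac{\zeta^a}{|1-\zeta|^2}=\frac{r^2-1}{12r}-\frac{a(r-a)}{2r}\qquad(0\le a\le r).
\]
The contribution of $(b,r)$ is then
\[
\frac34\Bigl(r-\frac1r\Bigr)-2+\frac6r-\frac{2b(r-b)}r.
\]
Now $\frac12+\frac13+\frac17+\frac1{13}=1+c$. Summing over the four points and using \eqref{eq.cV}, we get
\begin{align*}
\chi(\cF_0)-\chi(\cF_1)&=2V-\tfrac{21}4c+\tfrac34(24-c)-8+6(1+c)-2\bigl(V+6-2h^0(X,L)\bigr)\\
&=4+4h^0(X,L).
\end{align*}
This contradicts \eqref{eq.upper}.
\end{proof}

\section{An example with $-K$ not big}\label{sec.ex}

Let $\widetilde G\subset\mathrm{SL}_2(\mathbb C)$ be the binary icosahedral group which fixes Klein's form $uv(u^{10}+11u^5v^5-v^{10})$, and let $G=\widetilde G/\{\pm1\}\simeq\mathfrak A_5$. The non-trivial stabilizers of the action of $G$ on $\mathbb P^1$ have order $2$, $3$ or $5$. The points with stabilizer of order $5$ form one orbit, which is the zero set of Klein's form.

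Identify $\Sym^d\mathbb C^2$ with the space of polynomials of degree at most $d$ in a variable $t$. Define a linear form on $\Sym^{12}\mathbb C^2$ by
\[
\Lambda\Bigl(\sum a_it^i\Bigr)=7a_1+a_6-7a_{11}.
\]
Then $\Lambda((u+vt)^{12})$ is $84$ times Klein's form, so $\Lambda$ is $\widetilde G$-invariant. We view $P=\mathbb P^1\times\mathbb P^2$ as the space of pairs $([\ell],[Q])$ with $\ell=u+vt$ and $Q=x+yt+zt^2$. The polynomials
\[
F=\Lambda(\ell^4Q^4),\qquad\delta=y^2-4xz,\qquad\rho=xv^2-yuv+zu^2
\]
are $\widetilde G$-invariant, and the last two are even $\mathrm{SL}_2(\mathbb C)$-invariant. For general $\lambda\in\mathbb C$, let $Y\to P$ be the double cover
\[
w^2=F+\lambda\delta\rho^2,
\]
where $w$ has bidegree $(2,2)$. Letting $\widetilde G$ fix $w$, we obtain an action of $G$ on $Y$.

\begin{lem}\label{lem.Y}
The $3$-fold $Y$ is Gorenstein and terminal, $-K_Y$ is nef but not big, and $c_1(Y)\cdot c_2(Y)=24$.
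\end{lem}

\begin{proof}
By Bertini's theorem, $Y$ is smooth where $\delta\rho\neq0$. The smooth surfaces $\{\delta=0\}$ and $\{\rho=0\}$ in $P$ are identified with $\mathbb P^1\times\mathbb P^1$ by $(\ell,m)\mapsto(m,\ell^2)$ and $(\ell,m)\mapsto(\ell,\ell m)$. On both of them the branch divisor cuts out the $G$-invariant curve
\[
\Gamma=\{\Lambda(\ell^8m^4)=0\}
\]
of bidegree $(8,4)$. We claim that $\Gamma$ is reduced and has only double points as singularities.

The restrictions of its equation to the rulings $\ell=1$ and $m=1$ are
\[
\Lambda((u+vt)^4)=28u^3v,\qquad\Lambda((u+vt)^8)=28u^2v(2u^5+v^5).
\]
So the union of the multiple components of $\Gamma$ has bidegree at most $(1,1)$. The only $G$-invariant curve of such a bidegree is the diagonal, as $G$ has no fixed point on $\mathbb P^1$ and has trivial centralizer in $\mathrm{PGL}_2(\mathbb C)$. The diagonal is not contained in $\Gamma$, so $\Gamma$ is reduced.

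The curve $\Gamma$ has arithmetic genus $21$ and at most $12$ components. Hence the delta invariants of its singular points add up to at most $32$. Each $G$-orbit has at least $12$ points, so an orbit of points of multiplicity at least $3$ would contribute at least $36$. This proves the claim.

Consequently the Cartier divisors $\{\delta=0\}$ and $\{\rho=0\}$ on $Y$ have only Du Val singularities. So $Y$ has isolated compound Du Val singularities, which are Gorenstein and terminal. The divisor $-K_Y$ is the pull-back of $\cO_P(0,1)$. Finally, $\chi(\cO_Y)=\chi(\cO_P)+\chi(\cO_P(-2,-2))=1$, and $c_1(Y)\cdot c_2(Y)=24\chi(\cO_Y)$ by \cite[10.3]{Reid}.
\end{proof}

\begin{lem}\label{lem.quot}
The group $G$ acts freely on $Y$ outside a finite set, and $Y/G$ has isolated canonical singularities.
\end{lem}

\begin{proof}
Consider a point of $Y$ with non-trivial stabilizer. The stabilizer is generated by an element $g$ of order $p\in\{2,3,5\}$. After a change of coordinates in $\mathrm{SL}_2(\mathbb C)$, the point lies over $(u:v)=(1:0)$ and $g$ acts by
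\[
(u,v;x,y,z;w)\mapsto(\xi^{-1}u,\xi v;\xi^{-2}x,y,\xi^2z;w),
\]
where $\xi^2$ is a primitive $p$-th root of unity. The formulas for $\delta$ and $\rho$ do not change. If $p=5$, we take the change of coordinates in $\widetilde G$, so that the formula for $\Lambda$ does not change either.

The fixed locus of $g$ in $\{(1:0)\}\times\mathbb P^2$ consists of the coordinate points $P_x,P_y,P_z$, together with the line $y=0$ if $p=2$. In the charts centered at these points, the weights of $g$ with respect to $\xi^2$ are
\[
\begin{array}{lll}
P_x\ \ (u=x=1):&(v,y,z,w)&\text{has weights }(1,1,2,3),\\
P_y\ \ (u=y=1):&(v,x,z,w)&\text{has weights }(1,-1,1,1),\\
P_z\ \ (u=z=1):&(v,x,y,w)&\text{has weights }(1,-2,-1,-1).
\end{array}
\]

\emph{Points over $P_y$.} The generator $dv\wedge dx\wedge dz/w$ of $\omega_Y$ has weight $0$. So the quotient is klt with Cartier canonical divisor, and hence canonical.

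\emph{Points over $P_z$.} A fixed point has $w=0$. The linear part of $\delta\rho^2$ is $-4x$, so for general $\lambda$ the $3$-fold $Y$ is smooth there, with coordinates $v,y,w$. The quotient is the terminal point $\frac1p(1,-1,-1)$.

\emph{Points over $P_x$, for $p=5$.} The linear part of $F+\lambda\delta\rho^2$ is $28(v+y)$. So $Y$ is smooth there, with coordinates $y,z,w$. The quotient is the terminal point $\frac15(1,2,3)$.

\emph{Points over $P_x$, for $p=3$.} The value of $F+\lambda\delta\rho^2$ at $P_x$ is $\Lambda(\ell^{12})$, which is non-zero whenever $p\neq5$. So $Y\to P$ is \'etale there, and the quotient is the terminal point $\frac13(1,1,2)$.

\emph{Points over the line $y=0$, for $p=2$.} Here $w$ has odd weight, so the fixed points lie over the branch divisor. As we just saw, this divisor does not contain $P_x$. So it meets the line in finitely many points. On the line, $\delta\rho$ vanishes only at $P_x$ and $P_z$, so $Y$ is smooth over all these points. An isolated fixed point of an involution of a smooth $3$-fold gives the terminal point $\frac12(1,1,1)$.

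Thus only finitely many points have non-trivial stabilizer, and their images are canonical singularities. Elsewhere $Y\to Y/G$ is \'etale, and Lemma~\ref{lem.Y} applies.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We begin with an observation used in both parts. Let $X'\to X''$ be a crepant birational morphism from a terminal projective $3$-fold to a projective $3$-fold with isolated canonical singularities. It is an isomorphism over the smooth locus of $X''$, and a multiple of $K_{X''}$ is linearly equivalent to a difference of two surfaces contained in this locus. Hence $c_1(X')\cdot c_2(X')=c_1(X'')\cdot c_2(X'')$.

(1) If $-K_X$ is not big, then $c_1(X)\cdot c_2(X)\ge\frac25$ by \cite[Theorem 1.2(2)]{IJL}. If $-K_X$ is big, the observation allows us to replace $X$ by a small $\mathbb Q$-factorialization. Then $c_1(X)\cdot c_2(X)<\frac1{13}$ is impossible by Propositions~\ref{prop.three} and~\ref{prop.unstable} and Theorem~\ref{thm.last}.

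(2) Let $Y$ and $G$ be as in Section~\ref{sec.ex}. By Lemma~\ref{lem.quot}, $Y/G$ is canonical, so there is a projective crepant birational morphism $X\to Y/G$ with $X$ terminal \cite[Theorem 6.23]{KM}. The map $Y\to Y/G$ has degree $60$ and is \'etale outside a finite set. By Lemma~\ref{lem.Y}, $-K_X$ is therefore nef but not big, and
\[
c_1(X)\cdot c_2(X)=c_1(Y/G)\cdot c_2(Y/G)=\frac{c_1(Y)\cdot c_2(Y)}{60}=\frac25.
\]
So the lower bound of \cite[Theorem 1.2(2)]{IJL} is attained.
\end{proof}

\end{document}
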